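\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}

\title[Full monodromy on K3 surfaces of low genus]{A short proof of full monodromy for rational curves on K3 surfaces of genus at most three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Zhan showed that, as a complex K3 surface of genus $1$, $2$ or $3$ varies, monodromy induces every permutation of the rational curves in $|\OO(1)|$. We give one short proof for all three genera. By Sard's theorem and a degree count, a single curve with one cusp and $g-1$ nodes produces a transposition, and nothing has to be checked about the other curves on the same surface.
\end{abstract}
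\maketitle

\section{Introduction}

When the data of an enumerative problem travel around a loop, its solutions are permuted. Harris \cite{Ha79} computed the resulting groups for several classical problems. He found, for instance, that the bitangents of a generic plane curve of degree at least $5$ can be permuted arbitrarily. His method is to show that the group is doubly transitive and contains a transposition. Later developments are surveyed in \cite{SY21}.

On a generic complex K3 surface of genus $g=1,2,3$, the linear system $|\OO(1)|$ contains respectively $24$, $324$, $3200$ rational curves, and all of them are nodal \cite{YZ96,Be99,Ch02}. Here a rational curve is an integral curve of geometric genus $0$. The surfaces are the Weierstrass fibrations $y^2=x^3+Ax+B$ over $\PP^1$ with $\deg A=8$ and $\deg B=12$, the double planes branched along a sextic, and the quartics in $\PP^3$. Ciliberto and Dedieu proved that monodromy is transitive on the rational curves for $3\le g\le 11$, $g\ne10$ \cite{CD12}, and asked whether it is the symmetric group for every $g\ge2$ \cite{CD14}.

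To define the group, let $W$ be the vector space of equations of the surfaces. Over a small enough dense Zariski open set $U\subset W$, the rational curves form a finite covering space. The \emph{monodromy group} $M$ is the image of $\pi_1(U)$ in the permutation group of a fiber. We reprove the three theorems of Zhan \cite{Zh22}.

\begin{theorem}\label{g1}
For elliptic K3 surfaces with a section, $M=S_{24}$.
\end{theorem}

The proof in \cite{Zh22} constructs subgroups $S_{12}$ and $S_8$, deduces that $M$ is primitive, and applies the classification of primitive groups of degree $24$.

\begin{theorem}\label{g2}
For primitive K3 surfaces of genus $2$, $M=S_{324}$.
\end{theorem}

This is the sextic case of Harris's theorem on bitangents. His transposition comes from a sextic with one flex bitangent and no other degenerate bitangent. The existence of that sextic is proved by dimension counts.

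\begin{theorem}\label{g3}
For primitive K3 surfaces of genus $3$, $M=S_{3200}$.
\end{theorem}

The proof in \cite{Zh22} needs a smooth quartic whose plane sections are all irreducible, with one section having a cusp and two nodes and every other rational section nodal. It finds one by going through the possible reducible and singular sections, and then computes multiplicities using compactified Jacobians or the dual surface. Saini \cite{Sa20}, who also treats genus $4$, likewise shows that the other rational sections are nodal.

We use the same cuspidal degeneration, but we do not examine the other sections. Near a cuspidal curve, two rational curves come together along a hypersurface $\Gamma\subset W$. A degree count shows that the restriction of the equation to any other hyperplane can be varied freely within $\Gamma$. By Sard's theorem, no other rational curve degenerates at a general point of $\Gamma$. This argument is given in $\S2$. What remains for each genus is an interpolation statement and one explicit equation, and these are supplied in $\S\S3$--$5$. Apart from the generic count recalled above, we use only textbook results.

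The two-step strategy and the incidence varieties are those of \cite{Ha79,Zh22}. Our use of Sard's theorem is the usual parametric transversality argument \cite[Ch.~2, \S3]{GP74}. The idea that a tangent hyperplane to a discriminant determines where the degeneration occurs is familiar from projective duality and Lefschetz pencils \cite{Ka73}. Sard's theorem and tangent spaces to branch loci are also used to find transpositions in \cite{BBBY26}, for restrictions of a given cover.

\section{Cuspidal curves and full monodromy}

For $g=1,2,3$, let $\mathcal V$ be the bundle $\OO(8)\oplus\OO(12)$, $\OO(6)$, $\OO(4)$ on $\PP^g$, and put
\[
W=H^0(\PP^g,\mathcal V),\qquad W'=H^0(\PP^g,\mathcal V(-1)).
\]
An element $F\in W$ defines a surface $S_F\to\PP^g$, given respectively by $y^2=x^3+Ax+B$ with $F=(A,B)$, by $y^2=F$, and by $F=0$. Let $P$ be the $g$-dimensional space of hyperplanes $H=\{h=0\}$ in $\PP^g$. The members of $|\OO(1)|$ are the preimages $C_{F,H}\subset S_F$ of the hyperplanes. They have arithmetic genus $g$, and $\OO(1)$ has degree $2g-2$ on them.

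We keep track of singular points by \emph{markings}. A marking $c$ determines a hyperplane $H_c$ and an affine subspace $L_c\subset W$, as follows.
\begin{itemize}
\item For $g=1$, $c$ is a point $u$ of the total space of $\OO(4)$, lying over a point $H_c=t\in\PP^1$. The equations of $L_c$ are $A(t)=-3u^2$ and $B(t)=2u^3$.
\item For $g=2,3$, $c$ is an ordered $g$-tuple of points spanning a hyperplane $H_c$. Let $Z_c$ be the union of their first-order neighborhoods in $H_c$. Then $L_c$ consists of the forms vanishing on $Z_c$.
\end{itemize}
Thus $F\in L_c$ means that $C_{F,H_c}$ is singular at $(x,y)=(u,0)$ if $g=1$, and over the marked points if $g=2,3$. Every integral $C_{F,H}$ with $g$ singular points has a marking, because three singular points of an integral plane quartic are never collinear, by B\'ezout's theorem.

For $g=2,3$,
\begin{equation}\label{interp}
\text{the restriction } W'\to H^0(Z_c,\mathcal V(-1)) \text{ is surjective.}
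\end{equation}
For $g=2$ this is interpolation by quintics on a scheme of length $4$ in a line. For $g=3$, take the marked points as the coordinate points of $H_c$. The first-order jets of a cubic at these points are its nine coefficients other than that of $xyz$. Multiplying by a general linear form gives the same surjectivity for $W$. So for $g=1,2,3$ the space $L_c$ is defined by $r=2,4,9$ independent equations. The markings form an irreducible variety $Q$ of the same dimension $r$.

Call $(F,H)$ a \emph{nodal pair} if $C_{F,H}$ is integral and its singularities are exactly $g$ nodes. Let $Y\subset W\times P$ be the closure of the set of nodal pairs. The projection $\pi\colon Y\to W$ is proper and dominant. The variety $\{(F,c):F\in L_c\}$ is a bundle of affine spaces over $Q$, of total dimension $\dim W$, and the nodal pairs are the image of an open subset of it. Hence $Y$ is irreducible of dimension $\dim W$. We take $U$ so small that $\pi$ is a covering over $U$ and that, for $F\in U$, the surface $S_F$ is smooth and $\pi^{-1}(F)$ is its set of rational curves, all nodal.

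The curve $C_{F,H}$ depends only on the class of $F$ in $E_H=W/hW'$. These spaces form a vector bundle $E$ on $P$, and each $F\in W$ is a section of $E$. Therefore $Y$ is the preimage, under the surjection of vector bundles $W\times P\to E$, of an irreducible closed subvariety $\Sigma\subset E$ of codimension $g$.

We will show that $M$ is the symmetric group when the following two conditions hold.
\begin{itemize}
\item[(I)] If $F\in U$ and $c,c'$ mark the nodes of two distinct rational curves on $S_F$, then the $2r$ equations of $L_c$ and $L_{c'}$ have independent linear parts.
\item[(II)] There is a pair $(F_0,H_0)$ such that $C=C_{F_0,H_0}$ is integral, its singularities are one ordinary cusp and $g-1$ nodes, and $S_{F_0}$ is smooth at these $g$ points.
\end{itemize}

\begin{lemma}\label{double}
If \textup{(I)} holds, then $M$ is doubly transitive.
\end{lemma}

\begin{proof}
Over the open subset of $Q\times Q$ where the $2r$ linear parts are independent, the triples $(F,c,c')$ with $F\in L_c\cap L_{c'}$ form a bundle of affine spaces. This bundle is irreducible. Consider its open subset where $F\in U$, $H_c\ne H_{c'}$, and both curves are integral. These curves are rational, since they have $g$ singular points. By (I), this open subset maps onto the covering space of $U$ formed by ordered pairs of distinct rational curves. That covering space is therefore connected.
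\end{proof}

Next we describe $Y$ near a cuspidal curve. Neighborhoods are now taken in the classical topology. We use two standard facts \cite[\S\S II.1.3--II.1.4]{GLS07}.
\begin{itemize}
\item Every deformation of an ordinary cusp, or of a node, is induced by a holomorphic map of bases from the semiuniversal family $y^2=x^3+ax+b$, or $xy=s$.
\item The first-order deformations of a reduced plane curve singularity form a free module of rank one over its Tjurina algebra $\CC\{x,y\}/(\varphi,\varphi_x,\varphi_y)$. For any presentation $\varphi=0$ in a smooth surface, the class of $\varphi+\varepsilon\psi=0$ is $\psi$ times a generator that does not depend on $\psi$.
\end{itemize}

\begin{lemma}\label{local}
Let $(F_0,H_0)$ be as in \textup{(II)}. There are small open neighborhoods $D$ of $F_0$ and $N$ of $H_0$, and a holomorphic function $\alpha$ on $D$ with $\alpha(F_0)=0$, such that:
\begin{itemize}
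\item[(a)] $Y\cap(D\times N)$ is homeomorphic over $D$ to $\{(F,v)\in D\times\CC: v^2=\alpha(F)\}$;
\item[(b)] for every hyperplane $\{h=0\}\ne H_0$, the differential $d\alpha_{F_0}$ is nonzero on $hW'$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\xi\subset C$ be the singular subscheme. Its ring of functions is the product of the Tjurina algebras,
\[
R=\CC[x]/(x^2)\times\CC^{g-1}.
\]
The family $C_{F,H}$ deforms the singularities of $C$. So near $(F_0,H_0)$ we obtain a holomorphic map
\[
\mu=(ax+b,\ s_2,\dots,s_g)
\]
from $W\times P$ to $R$. The nearby curves are integral and have no singularities away from those of $C$. Hence the nearby nodal pairs are given by $s_2=\dots=s_g=0$ and $(a,b)=(-3u^2,2u^3)$ with $u\ne0$.

Write $H_0=\{h_0=0\}$, so that a tangent vector to $P$ at $H_0$ is a linear form $k$ modulo $h_0$. Moving $H$ in this direction adds $\varepsilon k$ to the equation of $C$ in $S_{F_0}$, which is smooth along $\xi$. Moving $F$ in a direction $G\in W$ adds $\varepsilon G$ to the defining equation of $C$ over $H_0$. (For $g=1$ we read $G=(A,B)$ as $Ax+B$.) After absorbing fixed units of $R$ into the trivializations along $\xi$, we get
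\[
d\mu(G,k)=G|_\xi+k|_\xi .
\]
The restriction $W'\to R$ is surjective. This is clear for $g=1$. For $g=2,3$ it follows from \eqref{interp}, since $\xi$ embeds in $Z_c$ when $c$ marks the singular points of $C$. Thus $hW'$ restricts onto the ideal $hR$ for every linear form $h$. Taking $h$ general shows that $\mu$ is a submersion. It follows that near $(F_0,H_0)$,
\begin{equation}\label{Y}
Y=\{s_2=\dots=s_g=0,\ (a,b)=(-3u^2,2u^3)\text{ for some }u\}.
\end{equation}

The minimal nonzero ideals of $R$ are the $a$-axis and the $s_i$-axes. We claim that
\begin{equation}\label{axes}
\text{if $k\notin\CC h_0$, then $k|_\xi$ lies on none of these axes.}
\end{equation}
Indeed, such a $k$ does not vanish identically on $C$, so it has $2g-2$ zeros on the normalization. If $k|_\xi$ were on the $a$-axis, then $k$ would vanish at all $g$ double points, giving at least $2g$ zeros. If it were on an $s_i$-axis, then $k$ would vanish at $g-2$ nodes and would lie in the ideal $(x^2,y)$ at the cusp $(x,y)=(\tau^2,\tau^3)$. This gives at least $2(g-2)+3=2g-1$ zeros. The claim follows.

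By \eqref{axes} for the $a$-axis, $(db,ds_2,\dots,ds_g)$ is injective on the $g$-dimensional space $T_{H_0}P$. So $(F,b,s_2,\dots,s_g)$ are local coordinates on $W\times P$. On the locus $s_2=\dots=s_g=0$, write
\[
a=-\alpha(F)+b\,\beta(F,b)
\]
with $\alpha$ and $\beta$ holomorphic. The map $u\mapsto(-3u^2,2u^3)$ is a homeomorphism onto its image, so \eqref{Y} identifies $Y$ locally with the set of $(F,u)$ satisfying
\[
\alpha(F)=u^2\bigl(3+2u\beta(F,2u^3)\bigr).
\]
The change of coordinate $v=u\sqrt{3+2u\beta}$ proves (a).

Suppose that $d\alpha_{F_0}(G)=0$. The tangent vector $(G,k)$ on which $db$ and all the $ds_i$ vanish is then killed by $da$ as well, so $G|_\xi=-k|_\xi$. By \eqref{axes}, $G|_\xi$ is not a nonzero point of any of the axes. On the other hand, if $h\notin\CC h_0$, then the ideal $hR$ is nonzero by \eqref{axes}, so it contains one of the axes. Since $hW'$ restricts onto $hR$, this proves (b).
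\end{proof}

\begin{prop}\label{criterion}
If \textup{(II)} holds, then $M$ contains a transposition. If \textup{(I)} also holds, then $M$ is the symmetric group.
\end{prop}

\begin{proof}
Take $D$, $N$ and $\alpha$ from Lemma \ref{local}. Since $P\setminus N$ is compact, we may shrink $D$ so that $d\alpha_F$ is nonzero on $hW'$ for all $F\in D$ and all $\{h=0\}\in P\setminus N$. Then $\Gamma=\{\alpha=0\}$ is a smooth hypersurface, and
\[
T_F\Gamma+hW'=W\qquad\text{for } F\in\Gamma,\ \{h=0\}\in P\setminus N.
\]
In other words, the evaluation map $\Gamma\times P\to E$ is a submersion on an open set $\Omega$ containing $\Gamma\times(P\setminus N)$.

Partition $\Sigma$ into its smooth locus, which has codimension $g$ in $E$, and finitely many smooth locally closed subvarieties of larger codimension. Their preimages in $\Omega$ are manifolds. The first has dimension $\dim\Gamma$ and the others have smaller dimension. By Sard's theorem, their projections to $\Gamma$ have a common regular value $F_1$. This means that over $P\setminus N$ the section $F_1$ meets $\Sigma$ only at smooth points, and transversally. By the implicit function theorem, $\pi$ is a local isomorphism at each point of $\pi^{-1}(F_1)$ outside $N$. By compactness there are finitely many such points.

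Inside $N$ the fiber $\pi^{-1}(F_1)$ has a single point, near which $\pi$ is the double cover $v^2=\alpha(F)$. As $\pi$ is proper, these sheets account for the whole fiber over every $F$ near $F_1$. A small loop in $U$ near $F_1$ that winds once around $\Gamma$ exchanges the two sheets $v=\pm\sqrt{\alpha(F)}$ and fixes the others. This is a transposition.

If (I) holds, then by Lemma \ref{double} its conjugates in $M$ include every transposition.
\end{proof}

\section{Elliptic K3 surfaces with a section}

Let $g=1$, so that the rational curves are the singular fibers of the Weierstrass fibration.

\medskip
\noindent{\bf Proof of Theorem \ref{g1}.}
The values of $A$ and $B$ at two distinct points of $\PP^1$ can be prescribed independently. This is (I). For (II), take the surface
\[
y^2=x^3+t^{12}-t
\]
and its fiber over $t=0$. The fiber is the cuspidal cubic, and the surface is smooth at the cusp. Proposition \ref{criterion} gives $M=S_{24}$. \qed

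\section{Double planes branched along a sextic}

Let $g=2$, so that the rational curves lie over the bitangents of the sextic $F=0$.

\medskip
\noindent{\bf Proof of Theorem \ref{g2}.}
Condition (I) says that $L_c+L_{c'}=W$. A smooth sextic has only one tangent line at each point, so the point $H_c\cap H_{c'}$ is not marked by both $c$ and $c'$. Say it is not marked by $c$. Then the equation $h'$ of $H_{c'}$ is invertible on $Z_c$. By \eqref{interp}, every $G\in W$ agrees on $Z_c$ with $h'q$ for some quintic $q$. Hence
\[
G=(G-h'q)+h'q\in L_c+L_{c'}.
\]

For (II), take
\[
F_0=x_0^3x_1^2(x_0+x_1)+x_2(x_0^5+x_1^5),\qquad H_0=\{x_2=0\}.
\]
The curve $y^2=x_0^3x_1^2(x_0+x_1)$ is integral, because the right side is not a square. Its singularities are a cusp over $(0:1:0)$ and a node over $(1:0:0)$. The surface is smooth at both, since $\partial F_0/\partial x_2\ne0$ there. Proposition \ref{criterion} gives $M=S_{324}$. \qed

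\section{Quartic surfaces}

Let $g=3$, so that the rational curves are cut out by tritangent planes.

\begin{lemma}\label{quarticI}
Quartic surfaces satisfy \textup{(I)}.
\end{lemma}

\begin{proof}
Again we must show that $L_c+L_{c'}=W$. Let $\ell$ be the line $H_c\cap H_{c'}$. It is not contained in the integral quartic curve $C_{F,H_c}$, so $S_F\cap\ell$ has length $4$. The schemes $Z_c$ and $Z_{c'}$ lie in $S_F$. They are disjoint, because the smooth surface $S_F$ has only one tangent plane at each point. Thus $Z_c\cap\ell$ and $Z_{c'}\cap\ell$ are disjoint, of total length at most $4$. By interpolation on $\ell$, every $G\in W$ can be written as $G_1+G_2$, where $G_1$ vanishes on $Z_c\cap\ell$ and $G_2$ vanishes on $Z_{c'}\cap\ell$.

The subscheme $Z_c\cap\ell$ of $Z_c$ is cut out by the equation $h'$ of $H_{c'}$. So $G_1|_{Z_c}$ is a multiple of $h'$, and by \eqref{interp} it equals $h'q|_{Z_c}$ for some cubic $q$. Therefore
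\[
G_1=(G_1-h'q)+h'q\in L_c+L_{c'}.
\]
The same holds for $G_2$ by symmetry.
\end{proof}

\begin{lemma}\label{quarticII}
Quartic surfaces satisfy \textup{(II)}.
\end{lemma}

\begin{proof}
Take $H_0=\{w=0\}$ and $F_0=f+w(x^3+y^3+z^3)$, where
\[
f=(y-z)^2x^2+yz^2x+y^2z^2 .
\]
As a quadratic in $x$, the form $f$ has coefficients without a common factor, and its discriminant $y^2z^2(3z-2y)(2y-z)$ is not a square. So $f$ is irreducible. At the three coordinate points of $H_0$ its expansions begin
\[
(y-z)^2+yz^2,\qquad x^2+z^2,\qquad x^2+xy+y^2 .
\]
The first point is an ordinary cusp, since $y-z$ does not divide $yz^2$, and the other two are nodes. There are no further singular points, as the arithmetic genus is $3$. Finally, $\partial F_0/\partial w\ne0$ at the three points, so $S_{F_0}$ is smooth there.
\end{proof}

\noindent{\bf Proof of Theorem \ref{g3}.}
Lemmas \ref{quarticI} and \ref{quarticII} allow us to apply Proposition \ref{criterion}, which gives $M=S_{3200}$. \qed

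\end{document}
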